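\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb}
\title[Diffeomorphism groups of 2-manifolds relative to closed sets]
{Homotopy types of diffeomorphism groups of 2-manifolds \\ relative to arbitrary closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S05, 58D05, 57N20}
\keywords{Diffeomorphism groups, Volume-preserving diffeomorphisms, Infinite-dimensional manifolds, Surfaces}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Gc}{G^{c\,\ast}_0}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Fr}{\operatorname{Fr}}
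\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{abstract}
Let $M$ be a connected smooth 2-manifold, compact or not, with or without boundary, and let $X \neq M$ be an arbitrary closed subset. For $1 \le r \le \infty$ consider the group of $C^r$-diffeomorphisms of $M$ which fix $X$ pointwise, with the compact-open $C^r$-topology. We prove that its identity component is a topological $\ell_2$-manifold and determine its homotopy type. It is homeomorphic to $\ell_2$ except for sixteen pairs $(M,X)$. An order of tangency to the identity may be prescribed freely at each point of $X$. For $r=\infty$ the same classification holds for area-preserving diffeomorphisms. On every noncompact manifold of dimension at least three the $\ell_2$-manifold property fails for some $X$.
\end{abstract}

\maketitle

\section{Introduction}

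This paper is concerned with the topological type of the group of diffeomorphisms of a 2-manifold which fix a given closed set. For compact surfaces the homotopy type of the identity component was found by S.~Smale \cite{Sm}, C.~J.~Earle and J.~Eells \cite{EE}, C.~J.~Earle and A.~Schatz \cite{ES} and A.~Gramain \cite{Gr}. T.~Yagasaki treated noncompact surfaces, in \cite{Ya1} for homeomorphisms and in \cite{Ya2} for diffeomorphisms. The main theorem of \cite{Ya2} assumes that the surface has no boundary and that the fixed set is a compact smooth submanifold. It asserts that the identity component is an $\ell_2$-manifold, which is contractible except in four cases.

For more general closed sets, the earlier results known to us concern isotopy classes. M.~Handel \cite[Lemma 4.1]{Hd} showed how to isotope a surface diffeomorphism to the identity near the accumulation points of its fixed set. This is used in \cite{FH} and in the study of unlinked sets in \cite[Appendix A]{HLS}. L.~Funar and Y.~Neretin \cite{FN} described smooth mapping class groups relative to tame Cantor sets. In the $C^0$-category, F.~B\'eguin, S.~Crovisier and F.~Le Roux \cite{BCL} gave a criterion for a homeomorphism to be isotopic to the identity relative to a closed set.

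We remove the assumptions of \cite{Ya2} on the boundary and on the fixed set, and we also allow conditions on derivatives. Let $M$ be a smooth manifold, possibly with boundary, and let $r \in \{1,2,\dots,\infty\}$. A \emph{weighted closed set} in $M$ is a closed subset $X$ together with an arbitrary function $w : X \to \{0,1,\dots,r\}$. An ordinary closed set is given the weight $0$. We say that a diffeomorphism $h$ \emph{fixes $x$ to order $k$} if $h$ and $\id_M$ have the same $k$-jet at $x$. Let $\D^r_X(M)$ be the group of $C^r$-diffeomorphisms of $M$ which fix each $x \in X$ to order $w(x)$. It carries the compact-open $C^r$-topology, and $\D^r_X(M)_0$ denotes its identity connected component. Points of $\partial M \setminus X$ need not be fixed.

A \emph{puncture} of $X$ is an isolated point of $X$ which has weight $0$ and does not lie in $\partial M$. When $M$ is a connected 2-manifold, we call $(M,X)$ \emph{exceptional} if $X$ consists of punctures (possibly $X=\emptyset$) and $M \setminus X$ is one of the following surfaces:
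\begin{itemize}
\item[(E1)] the sphere or the projective plane,
\item[(E2)] the torus,
\item[(E3)] the Klein bottle, the plane, the closed disk, the open, half-open or closed annulus, or the open or closed M\"obius band.
\end{itemize}
There are sixteen such pairs, and in each of them $X$ has at most two points. Our main result reads as follows.

\begin{theorem}\label{thm_main}
Let $M$ be any connected smooth $2$-manifold, $X \neq M$ any weighted closed set in $M$ and $1 \le r \le \infty$.
\begin{itemize}
\item[{\rm (1)}] $\D^r_X(M)_0$ is a topological $\ell_2$-manifold.
\item[{\rm (2)}] If $(M,X)$ is exceptional, then $\D^r_X(M)_0$ has the homotopy type of $SO(3)$, $\mathbb S^1 \times \mathbb S^1$ or $\mathbb S^1$ in the cases {\rm (E1)}, {\rm (E2)}, {\rm (E3)} respectively. Otherwise it is contractible.
\end{itemize}
\end{theorem}

For instance, $X$ may be a Cantor set, an indecomposable continuum or a noncompact lamination, and $M$ may have infinite genus and noncompact boundary components.

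\begin{corollary}\label{cor_main}
Let $M$, $X$ and $r$ be as in Theorem~\ref{thm_main}.
\begin{itemize}
\item[{\rm (1)}] If $X$ has at least three points, meets $\partial M$ or has a point of positive weight, then $\D^r_X(M)_0 \cong \ell_2$.
\item[{\rm (2)}] The group $\Gamma$ of path components of $\D^r_X(M)$ is a $0$-dimensional Polish group in the quotient topology, and $\D^r_X(M) \cong \D^r_X(M)_0 \times \Gamma$ as a space.
\end{itemize}
\end{corollary}

As in \cite{Ya2}, let $\D^r_X(M)^{c\,\ast}_0$ be the subgroup of elements which are joined to $\id_M$ by a path in $\D^r_X(M)$ with a common compact support. A subset $A$ of a space $Z$ is \emph{homotopy dense} (HD) if some homotopy $\psi_t : Z \to Z$ satisfies $\psi_0 = \id_Z$ and $\psi_t(Z) \subset A$ for $t>0$. The next result extends \cite[Theorem 1.2]{Ya2}.

\begin{theorem}\label{thm_HD}
For $M$, $X$ and $r$ as in Theorem~\ref{thm_main}, the subgroup $\D^r_X(M)^{c\,\ast}_0$ is homotopy dense in $\D^r_X(M)_0$.
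\end{theorem}

The restriction on the dimension in Theorem~\ref{thm_main} cannot be dropped.

\begin{proposition}\label{prop_dim}
Let $M$ be a noncompact connected smooth $n$-manifold with $n \ge 3$, and let $X$ be an infinite closed set consisting of punctures. Then $\D^r_X(M)_0$ is not locally contractible.
\end{proposition}

We turn to volume-preserving diffeomorphisms. Let $\omega$ be a volume form on $M$, by which we mean a positive smooth density if $M$ is nonorientable. Put $\D^\infty_X(M;\omega) = \{ h \in \D^\infty_X(M) \mid h^\ast\omega = \omega \}$.

\begin{theorem}\label{thm_vol}
Let $M$ be any connected smooth $2$-manifold, $X \ne M$ any weighted closed set and $\omega$ any volume form. Then $\D^\infty_X(M;\omega)_0$ is a topological $\ell_2$-manifold. It equals $\D^\infty_X(M;\omega) \cap \D^\infty_X(M)_0$ and is a strong deformation retract $($SDR$)$ of $\D^\infty_X(M)_0$. Hence its homotopy type is given by Theorem~\ref{thm_main}\,{\rm (2)}.
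\end{theorem}

For $X = \emptyset$ and $M$ noncompact, orientable and without boundary this is \cite[Theorem 1.3]{Ya2}. That theorem rests on the parametrized version \cite{Ya3} of the theorems of J.~Moser \cite{Mo} and R.~E.~Greene and K.~Shiohama \cite{GS}, in which volume forms are compared by means of the volumes of ends. We work instead with a convex set of primitives which vanish on $X$. The resulting deformation exists in every dimension, provided that $\D^\infty_X(M)_0$ is locally connected (Theorem~\ref{thm_SDR}). Moser's method loses a derivative, and we make no claim on volume-preserving diffeomorphisms of finite class.

Section 2 lists the facts from infinite-dimensional topology that we need. In Section 3 we prove a bundle theorem for arbitrary $X$, with coset spaces in place of embedding spaces. This makes the exhaustion method of \cite{Ya1, Ya2} applicable. Section 4 contains a parametrized form of Handel's lemma, a relative isotopy theorem, and the proofs of Theorems~\ref{thm_main} and \ref{thm_HD}. Volume-preserving diffeomorphisms are treated in Section 5.

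\section{Basic facts on ANR's, selections and $\ell_2$-manifolds}

All spaces below are separable and metrizable, and maps are continuous. We refer to \cite{Hu} for absolute (neighborhood) retracts, abbreviated to AR's (ANR's).

\begin{lemma}\label{lem_ANR}
{\rm (1)} Fr\'echet spaces are AR's. Open subsets, retracts and finite products of ANR's are ANR's. A space covered by open ANR's is an ANR.

{\rm (2)} A weakly contractible ANR is an AR. Each point of an AR is a SDR of it.

{\rm (3)} $($\cite{Han}$)$ A metric space $Z$ is an ANR if for each $\varepsilon>0$ there is a homotopy with tracks of diameter $<\varepsilon$ from $\id_Z$ to a map which factors through an ANR.
\end{lemma}

\begin{lemma}\label{lem_HD}
A subset $A$ of an ANR $Z$ is HD under either of the following conditions.
\begin{itemize}
\item[{\rm (1)}] Every map of a cube into $Z$ is the initial stage of a homotopy which has values in $A$ for $t>0$ $($\cite[\S 2]{To}$)$.
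\item[{\rm (2)}] $Z$ is covered by open sets whose inclusions into $Z$ are initial stages of such homotopies $($cf.\ \cite[Lemma 2.3]{Ya2}$)$.
\end{itemize}
\end{lemma}

A set-valued function $\Phi$ is \emph{lower semicontinuous} if $\{ z \mid \Phi(z) \cap U \ne \emptyset\}$ is open for every open set $U$. We use E.~Michael's selection theorems in the following form (\cite{Mi1, Mi2}, \cite[Chapter II]{BP}).

\begin{theorem}\label{thm_sel}
{\rm (1)} Let $\Phi$ be a lower semicontinuous function from $Z$ to the nonempty subsets of a Fr\'echet space $E$, and suppose $0 \in \Phi(z)$ for all $z$ in a closed set $Z_0$. Then there is a map $f : Z \to E$ such that $f=0$ on $Z_0$ and each $f(z)$ lies in the closed convex hull of $\Phi(z)$.

{\rm (2)} A continuous linear surjection of Fr\'echet spaces has a continuous section $s$ with $s(0)=0$.

{\rm (3)} An open map from a completely metrizable space onto a $0$-dimensional space has a continuous section.
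\end{theorem}

\begin{theorem}\label{thm_l2}
{\rm (1)} $($\cite{DT}$)$ A Polish group which is an ANR and is not locally compact is an $\ell_2$-manifold.

{\rm (2)} $($\cite[Chapter IX]{BP}$)$ Homotopy equivalent $\ell_2$-manifolds are homeomorphic.
\end{theorem}

\section{Diffeomorphism groups of $n$-manifolds relative to closed sets}

In this section $M$ is a connected smooth $n$-manifold, $X$ is a weighted closed set and $G = \D^r_X(M)$. We write $\Int M = M \setminus \partial M$, while $\inte$, $\cl$ and $\Fr$ denote the topological interior, closure and frontier in $M$.

\subsection{General properties} \mbox{}

The group $G$ is a closed subgroup of $\D^r(M)$, so it is a Polish group (cf.\ \cite[Chapter 2]{Hi}). For a closed set $K$ we give the points of $K \setminus X$ the weight $0$ and put $G_K = \D^r_{X \cup K}(M)$. Thus everything proved for $G$ applies to $G_K$ as well. For compact $L$ let $G(L) = G_{\cl(M \setminus L)}$. The definition of the topology gives:
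\begin{itemize}
\item[$(\ast)$] Every neighborhood of $\id$ in $G$ contains $G_K$ for some compact set $K$.
\end{itemize}

Let $V$ be the Fr\'echet space of $C^r$-vector fields which are tangent to $\partial M$ and have zero $w(x)$-jet at each $x \in X$. It is a $C^\infty(M)$-module. If the flow of a path in $V$ exists globally, then it is a path in $G$. Such flows depend continuously on parameters. Let $V(L) \subset V$ be the subspace of fields supported in $L$.

Fix a Riemannian metric on $M$ which is a product near $\partial M$. For $y$ close to $x$ write $\log_x y = \exp_x^{-1} y$. The short geodesic from $x$ to $y$ lies in $M$, and it lies in $\partial M$ if $x, y \in \partial M$. For a small vector field $v$ put $(\Exp v)(x) = \exp_x v(x)$.

\begin{lemma}\label{lem_chart}
Let $K$ and $L$ be compact sets with $K \subset \inte L$.
\begin{itemize}
\item[{\rm (1)}] $\Exp$ maps a convex open neighborhood $O_L$ of $0$ in $V(L)$ homeomorphically onto an open neighborhood of $\id$ in $G(L)$.
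\item[{\rm (2)}] There is a map $h \mapsto v_h \in O_L$, defined near $\id$ in $G$, such that $v_{\id}=0$ and $\Exp v_h = h$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For $X = \emptyset$, (1) is the usual exponential chart. The map $(x,u) \mapsto (x,\exp_x u)$ is a fiber-preserving diffeomorphism near the zero section. Hence $\Exp v$ fixes $x$ to order $k$ iff $v$ has zero $k$-jet at $x$, and (1) follows in general. For (2) take a smooth function $\chi$ supported in $L$ with $\chi=1$ on $K$, and set $v_h(x) = \chi(x) \log_x h(x)$.
\end{proof}

In particular $G(L)_0$ is path-connected, and $\D^r_X(M)^{c\,\ast}_0$ is the normal subgroup $\Gc = \bigcup_L G(L)_0$ of $G$.

\subsection{The bundle theorem} \mbox{}

For a compact set $K$ let $E_K = G/G_K$ be the space of left cosets. It is metrizable, and the projection $q_K : G \to E_K$ is open. Let $B_K$ be the connected component of the base point $q_K(\id)$. No condition is imposed on the position of $K$ with respect to $X$.

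\begin{theorem}\label{thm_bdle}
Let $K$ and $L$ be compact sets with $K \subset \inte L$.
\begin{itemize}
\item[{\rm (1)}] $E_K$ is locally homeomorphic to a Fr\'echet space, and $q_K$ has a local section at the base point with values in $G(L)_0$.
\item[{\rm (2)}] If a subgroup $P$ of $G$ contains $G(L)_0$, then $q_K(P)$ is open in $E_K$ and $P \to q_K(P)$ is a principal bundle with group $P \cap G_K$.
\item[{\rm (3)}] $q_K(\Gc) = q_K(G_0) = B_K$, and $\Gc$ is dense in $G_0$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem_chart}\,(2), $q_K$ sends each neighborhood of $\id$ in $G(L)$ onto a neighborhood of the base point. By translation $q_K|_{G(L)}$ is open, and so is $q_K \Exp : O_L \to E_K$. Let $\pi$ be the projection of $V(L)$ onto its quotient by the closed subspace of fields vanishing on $K$. The open maps $q_K \Exp$ and $\pi|_{O_L}$ have the same fibers, so they identify $q_K \Exp(O_L)$ homeomorphically with $\pi(O_L)$. A section of $\pi$ as in Theorem~\ref{thm_sel}\,(2), followed by $\Exp$, is the required local section. Since $E_K$ is homogeneous, (1) follows.

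(2) Translate this local section by the elements of $P$.

(3) The $\Gc$-orbit of the base point is open by (2). Since $\Gc$ is normal, all $\Gc$-orbits are open, and hence closed. They are also connected, which gives the first assertion. Thus $G_0 \subset \Gc\, G_K$ for every $K$, and the density follows from $(\ast)$.
\end{proof}

\begin{lemma}\label{lem_local}
Let $K$ be a compact set and let $P$ be the path component of $\id$ in $G$.
\begin{itemize}
\item[{\rm (1)}] If $G_0$ is locally connected, then so is $(G_K)_0$, and $g_h = (\Exp v_h)^{-1}h$ lies in $(G_K)_0$ for all $h \in G_0$ near $\id$.
\item[{\rm (2)}] If $(G_K)_0$ is an ANR and is open in $P \cap G_K$, then $G_0 = P$ and $G_0$ is an ANR.
\item[{\rm (3)}] If $G_0$ is an ANR and $(G_K)^{c\,\ast}_0$ is HD in $(G_K)_0$, then $\Gc$ is HD in $G_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The fiber $G_0 \cap G_K$ of the bundle $G_0 \to B_K$ is locally connected. So its identity component $(G_K)_0$ is open in it. The element $g_h$ lies in this fiber and tends to $\id$ as $h \to \id$.

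(2) By Theorem~\ref{thm_bdle}, $P$ is locally homeomorphic to the product of a Fréchet space and $(G_K)_0$. Hence $P$ is a completely metrizable ANR. A completely metrizable subgroup of $G$ is closed. Since $\Gc \subset P \subset G_0$, we get $P=G_0$ from Theorem~\ref{thm_bdle}\,(3).

(3) Let $\psi_t$ be a homotopy which pushes $(G_K)_0$ into $(G_K)^{c\,\ast}_0$. Then $h \mapsto (\Exp v_h)\, \psi_t(g_h)$ pushes an open neighborhood of $\id$ in $G_0$ into $\Gc$. The translates of this neighborhood by the dense subgroup $\Gc$ cover $G_0$, so Lemma~\ref{lem_HD}\,(2) applies.
\end{proof}

\subsection{A contractibility criterion} \mbox{}

An \emph{exhaustion} of $M$ is a sequence of compact sets $K_i$ $(i \ge 1)$ with $K_i \subset \inte K_{i+1}$ and $\bigcup_i K_i = M$. The next theorem is a variant of \cite[Theorem 3.1\,(1)]{Ya2}, and the scheme of its proof is taken from there.

\begin{theorem}\label{thm_crit}
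Suppose $M$ has an exhaustion such that $G(K_j)_0$ and $G(K_j)_0 \cap G_{K_i}$ are weakly contractible for all $j>i$. Then $G_0$ is an AR and $\Gc$ is HD in $G_0$.
\end{theorem}

\begin{proof}
Write $q_i = q_{K_i}$, $B_i = B_{K_i}$ and $P_i = G_0 \cap G_{K_i}$, where $K_0=\emptyset$. By Theorem~\ref{thm_bdle}, the ANR $B_i$ is the increasing union of the open sets $q_i(G(K_j)_0)$, $j>i$. These are weakly contractible by the homotopy exact sequence, so $B_i$ is an AR. Hence the principal bundle $G_0 \to B_i$ has a section $s_i$ which sends the base point to $\id$.

Let $b \mapsto \bar b$ be the projection $B_{i+1} \to B_i$. Its fiber over the base point is $F_i = q_{i+1}(P_i)$. The map $b \mapsto s_i(\bar b)^{-1} b$ retracts $B_{i+1}$ onto $F_i$, so $F_i$ is an AR. The section $s_{i+1}$ gives $P_i \cong F_i \times P_{i+1}$, and therefore $P_{i+1}$ is a SDR of $P_i$. Perform the deformations of $P_j$ onto $P_{j+1}$ $(j \ge i)$ one after another. By $(\ast)$ they converge to a contraction $\lambda^i_t$ of $P_i$ to $\id$. In particular $G_0=P_0$ is contractible. The homotopy
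\[ h \longmapsto s_i(q_i h)\, \lambda^i_t\big(s_i(q_i h)^{-1} h\big) \]
joins the identity map of $G_0$ to $s_i q_i$, and the track of $h$ lies in $hP_i$. For a left-invariant metric these cosets have a common diameter, which tends to $0$ by $(\ast)$. Thus $G_0$ is an AR by Lemma~\ref{lem_ANR}.

Now let $f$ be a map of a cube into $G_0$. By compactness there is an increasing sequence $j_i>i$ such that $q_i f$ has values in $q_i(G(K_{j_i})_0)$. Lift $q_if$ to a map $f_i$ into $G(K_{j_i})_0$. The pointwise product $f_i^{-1}f_{i+1}$ has values in the path-connected group $G(K_{j_{i+1}})_0 \cap G_{K_i}$. Hence $f_i$ is homotopic to $f_{i+1}$ in $\Gc$ through lifts of $q_i f$. Place this homotopy on the interval $[1/(i+1), 1/i]$. By $(\ast)$ the concatenation extends continuously by $f$ at time $0$, and Lemma~\ref{lem_HD}\,(1) applies.
\end{proof}

\subsection{Dimension at least three}

\begin{proof}[\bf Proof of Proposition~\ref{prop_dim}]
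By $(\ast)$ it suffices to show that $\pi_{n-2}(G_K) \to \pi_{n-2}(G)$ is nonzero for every compact set $K$. Only finitely many components of $M \setminus K$ leave a given compact neighborhood of $K$. So some component contains two points $p, q \in X$. Put $G' = \D^r_{X \setminus \{p\}}(M)$ and $W = \Int M \setminus (X \setminus \{p\})$. Evaluation at $p$ gives fibrations $G' \to W$ and $G'_K \to W \setminus K$ with fibers $G$ and $G_K$. Let $\sigma \in \pi_{n-1}(W \setminus K, p)$ be represented by a small sphere around $q$, joined to $p$ by a path.

Suppose that $\partial \sigma \in \pi_{n-2}(G_K)$ vanishes in $\pi_{n-2}(G)$. Then there is a map $f : \mathbb S^{n-1} \to G'$ such that $s \mapsto f_s(p)$ represents $\sigma$ in $W$. Since $W$ is connected, the sphere $s \mapsto f_s(x)$ is freely homotopic to $\sigma$ in $W$ for every $x \in W$. Choose two further points $q', q'' \in X$ and a smooth arc $J \subset \Int M$ from $q$ to $q''$ which misses $q'$. The mod 2 intersection number of $\sigma$ with $J$ is $1$. But for $x$ close to $q'$ the sphere $s \mapsto f_s(x)$ misses $J$. This is a contradiction.
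\end{proof}

\section{Diffeomorphism groups of $2$-manifolds relative to closed sets}

\subsection{Known facts on diffeomorphism groups of $2$-manifolds} \mbox{}

The following results are our input from surface theory. For (1) see \cite{Sm, ES, Gr, Ep}, and \cite[Theorem 5.1, Lemma 5.1]{Ya2} for the $C^r$-formulation. For closed surfaces (2) is due to \cite{Sm, EE, Gr}, the cases with punctures being obtained from evaluation fibrations. The four noncompact cases are in \cite[Theorem 1.1]{Ya2}.

\begin{theorem}\label{thm_known}
{\rm (1)} Let $S$ be a compact connected surface with $\partial S \ne \emptyset$, and give $\partial S$ the weight $r$. Then $\D^r_{\partial S}(S)_0$ is contractible. It contains every $h \in \D^r_{\partial S}(S)$ which is homotopic to $\id$ rel $\partial S$.

{\rm (2)} Theorem~\ref{thm_main} holds for the exceptional pairs with $\partial M = \emptyset$.
\end{theorem}

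We need a standard extension of (1) to punctures and free boundary circles. Homotopies of paths are always relative to the end points. Recall that in a free group, and in the fundamental group of a closed surface of negative Euler characteristic, there is no torsion and every nontrivial element has cyclic centralizer.

\begin{lemma}\label{lem_cpt}
Let $S$ be a compact connected surface, $A$ a nonempty union of components of $\partial S$ with weight $r$, and $F$ a finite set of punctures. Put $\mathcal G = \D^r_{A \cup F}(S)$.
\begin{itemize}
\item[{\rm (1)}] $\mathcal G_0$ is weakly contractible.
\item[{\rm (2)}] Suppose $h \in \mathcal G$ preserves each boundary circle with its orientation and has positive Jacobian at each point of $F$. If $h(a) \simeq a$ in $S \setminus F$ for every path $a$ in $S \setminus F$ with end points in $A$, then $h \in \mathcal G_0$.
\end{itemize}
\end{lemma}

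\begin{proof}
Let $Q$ be a disjoint union of small closed disks centered at the points of $F$ and closed collars of the circles of $\partial S \setminus A$. Let $c_1, \dots, c_m$ be the circles of $\Fr Q$, and put $S' = \cl(S \setminus Q)$. Choose paths $a_i$ in $S'$ from $A$ to $c_i$. Since $A \ne \emptyset$, each $c_i$ belongs to a basis of the free group $\pi_1(S')$.

Consider the embeddings $Q \to S \setminus A$ which fix $F$ with positive Jacobian and preserve each circle of $\partial S \setminus A$ with its orientation. By the uniqueness of collars and tubular neighborhoods, they form a space weakly equivalent to the torus $(\mathbb S^1)^m$ of rotations of the components of $Q$. Over this space, restriction to $Q$ is a fibration with fiber $\D^r_{\partial S'}(S')$ \cite{Ce, Pa}. The connecting homomorphism sends $(k_i) \in \mathbb Z^m$ to a product of Dehn twists along the $c_i$, which takes $a_i$ to $a_i c_i^{\pm k_i}$. So it is injective, and (1) follows from Theorem~\ref{thm_known}\,(1).

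In (2) we may assume, after an isotopy in $\mathcal G$, that $h=\id$ on $Q$. Note that $S'$ is a deformation retract of $S \setminus F$. The hypothesis for $a_i c_i a_i^{-1}$ shows that $a_i^{-1}h(a_i)$ commutes with $c_i$, so it is a power of $c_i$. The twists above lie in $\mathcal G_0$, and after composing with them we have $h(a_i) \simeq a_i$ for all $i$. Then $h$ preserves the homotopy class of every path in $S'$ with end points in $\partial S'$. Since $S'$ is aspherical, $h|_{S'}$ is homotopic to $\id$ rel $\partial S'$, and Theorem~\ref{thm_known}\,(1) applies.
\end{proof}

\subsection{Deformation near a closed set} \mbox{}

In the rest of Section 4, $M$ is a connected 2-manifold, and we abbreviate $\D^r_Y(M)$ to $\D_Y$. For a weighted closed set $Y$ we use the following notation.
\begin{itemize}
\item $Y^\ast$ is the closed set obtained from $Y$ by deleting its punctures.
\item $\widehat Y$ is the union of $Y$ and the components of $\partial M$ which meet $Y$. The new points have weight $0$, and $\widehat Y^\ast$ means $(\widehat Y)^\ast$.
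\item $\D_Y^+$ is the group of $h \in \D_Y$ with $\det Dh(x)>0$ for all $x \in Y$. It is a union of components of $\D_Y$.
\end{itemize}
In \S\S 4.2 and 4.3 we assume that $\cl(M \setminus Y)$ is compact. A \emph{compact family} is a map $p \mapsto h_p$ on a compact space $\Lambda$. The next lemma is a parametrized form of Handel's straight line argument \cite[Lemma 4.1]{Hd}.

\begin{lemma}\label{lem_straight}
For every compact family $h_p \in \D^+_Y$ there is a homotopy $h_{p,t} \in \D_Y^+$ with $h_{p,0}=h_p$ such that
\begin{itemize}
\item[{\rm (i)}] all $h_{p,1}$ are the identity on a common neighborhood of $Y^\ast$,
\item[{\rm (ii)}] if $h_p$ fixes a point of $M$ to order $k$, then so does $h_{p,t}$ for every $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x \in Y^\ast$. We first show that $Dh_p(x)$ has a positive eigenvalue. If $x$ has positive weight, then $Dh_p(x)=I$. If $x \in \partial M$, then $Dh_p(x)$ acts on $T_xM/T_x\partial M$ by a positive scalar. If $x$ is a limit of points $y_i \in Y \setminus \{x\}$, then $Dh_p(x)$ fixes every limit of the unit vectors $(y_i-x)/|y_i-x|$, taken in a chart. As the determinant is positive, both eigenvalues are positive. Hence $(1-t)I + tDh_p(x)$ is invertible for $0 \le t \le 1$.

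The set $Z = Y^\ast \setminus \inte Y$ is compact. Near $Z$ define
\[ g_{p,t}(x) = \exp_x\big(t \log_x h_p(x)\big). \]
These maps send boundary points to boundary points and fix each $x \in Z$, where their derivative is $(1-t)I + tDh_p(x)$. We claim that they are all open embeddings on one open neighborhood $U$ of $Z$. By compactness they are local diffeomorphisms on a common neighborhood. If injectivity failed on every neighborhood, there would be convergent sequences $(p_i,t_i) \to (p,t)$ and $x_i \ne y_i$, with limits in $Z$, such that $g_{p_i,t_i}(x_i) = g_{p_i,t_i}(y_i)$. Since $g_{p,t}$ fixes $Z$, the sequences $x_i$ and $y_i$ would have the same limit $x$. Then $Dg_{p,t}(x)$ would annihilate a limit of the unit vectors $(y_i-x_i)/|y_i-x_i|$, which is impossible.

By the inverse function theorem with parameters, the sets $g_{p,t}(U)$ contain a common neighborhood $U' \subset U$ of $Z$. Take a smooth function $\chi$ with compact support in $\inte U'$ and with $\chi=1$ near $Z$, and set
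\[ v_{p,t} = \chi \cdot (\partial_t g_{p,t}) \circ g_{p,t}^{-1}. \]
Here $\partial_t g_{p,t}(x)$ is a smooth function of $(t,x,h_p(x))$ which vanishes when $h_p(x)=x$. Hence $v_{p,t}$ is a continuous family of $C^r$-vector fields tangent to $\partial M$. If $h_p$ fixes $x \in U$ to order $k$, then $g_{p,t}(x)=x$ and $v_{p,t}$ has zero $k$-jet at $x$. So the flow $\varphi_{p,t}$ of $v_{p,t}$ fixes, to the same order, every point fixed by $h_p$. Moreover $\varphi_{p,t}=g_{p,t}$ on a common neighborhood of $Z$. The homotopy $h_{p,t} = \varphi_{p,t}^{-1}h_p$ satisfies (ii), and $h_{p,1}=\id$ near $Z$ and on $\inte Y$.
\end{proof}

\begin{lemma}\label{lem_bdry}
Every compact family $h_p \in \D^+_Y$ is homotopic in $\D^+_Y$ to a family which is the identity on a common neighborhood of $\widehat Y^\ast$. The homotopy satisfies {\rm (ii)} of Lemma~\ref{lem_straight} for those $p$ with $h_p \in \D_{\widehat Y}$.
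\end{lemma}

\begin{proof}
By Lemma~\ref{lem_straight} we may assume that $h_p=\id$ on an open neighborhood $U$ of $Y^\ast$. The set $\widehat Y \setminus Y$ is a disjoint union of open intervals in $\partial M$. Its part outside $U$ is compact, so it lies in the interiors of finitely many disjoint compact arcs $J \subset \widehat Y \setminus Y$. Each $h_p$ restricts to a diffeomorphism of $J$ which is the identity near the end points. The linear isotopy from $\id_J$ to $h_p|_J$ is generated by $C^r$-vector fields with a common compact support in the interior of $J$. Extend them by a fixed cutoff function to a thin collar of $J$ which misses $Y$, and compose $h_p$ with the inverse of the resulting flow. This deforms the family into $\D_{\widehat Y}$ and does not move the members which are already in $\D_{\widehat Y}$. The Jacobians are positive on each added boundary component, because it is connected and meets $Y$. Finally apply Lemma~\ref{lem_straight} to $\widehat Y$.
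\end{proof}

We call a compact subsurface $S \subset M \setminus \widehat Y^\ast$ \emph{adapted} to $Y$ if it contains $\partial M \setminus \widehat Y$ and $\Fr S$ is a finite union of smooth circles in $\Int M \setminus Y$. Then $S \cap Y$ is a finite set of punctures. If $Y^\ast \neq \emptyset$, every component of $S$ meets $\Fr S$, since $M$ is connected.

For every open neighborhood $U$ of $\widehat Y^\ast$ there is an adapted subsurface $S$ with $\cl(M \setminus S) \subset U$. Indeed, take a smooth function $u$ which is $0$ near $\widehat Y^\ast$ and $1$ near the closed set $(M \setminus U) \cup (\partial M \setminus \widehat Y)$. Put $S = \{u \ge c\}$, where $c \in (0,1)$ is a regular value which is not attained at any of the countably many punctures. This set is compact because it misses $\inte Y$.

\subsection{The relative isotopy theorem}

\begin{proposition}\label{prop_rel}
Suppose $\cl(M \setminus Y)$ is compact and $Y^\ast \ne \emptyset$.
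\begin{itemize}
\item[{\rm (1)}] $(\D_Y)_0$ is weakly contractible.
\item[{\rm (2)}] If a compact connected set $K$ meets $Y^\ast$, then $(\D_Y)_0 \cap \D_K = (\D_{Y \cup K})_0$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The group $(\D_Y)_0$ is path-connected by Lemma~\ref{lem_chart}. By Lemma~\ref{lem_bdry}, a map $\mathbb S^k \to (\D_Y)_0$ with $k \ge 1$ can be deformed into the group of diffeomorphisms which are supported in an adapted subsurface $S$ and fix $S \cap Y$. This subgroup of $\D_Y$ is a finite product of groups $\mathcal G$ as in Lemma~\ref{lem_cpt}, one for each component of $S$. So the map is null-homotopic.

(2) The inclusion $\supset$ is clear, and we may assume that $K$ is not a single point. Put $Z = Y \cup K$ and let $h \in (\D_Y)_0 \cap \D_K$. The Jacobian of $h$ is positive on $Y$, and hence on the connected set $K$. Thus $h \in \D_Z^+$. We are free to move $h$ along paths in $\D_Z$.

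\emph{Step 1: reduction to subsurfaces.}
By Lemma~\ref{lem_bdry} for $Z$ we may assume that $h \in \D^+_{\widehat Z}$. Choose a path $h_s$ in $\D_Y$ from $\id$ to $h$, and apply Lemma~\ref{lem_bdry} for $Y$ to this path. This keeps $h_0=\id$ and moves $h_1$ inside $\D_{\widehat Z}$. So we may assume that all $h_s$ are the identity on $N_1 = \cl(M \setminus S_1)$, where $S_1$ is adapted to $Y$. Put $F = Y \cap S_1$.

Let $Z_1 = \widehat Z \cup N_1$. Then $\widehat{Z_1} = Z_1$, $Z_1^\ast = N_1 \cup \widehat K$ and $h \in \D^+_{Z_1}$. Apply Lemma~\ref{lem_straight} to $h$ and $Z_1$, and append the resulting path to $h_s$. We may now assume in addition that $h=\id$ on $N_2 = \cl(M \setminus S_2)$, where $S_2$ is adapted to $Z_1$. The components of $N_2$ which miss $Z_1^\ast$ are compact and finite in number, and we transfer them to $S_2$. Since $\widehat K$ is connected and meets $N_1$, every remaining component of $N_2$ meets $N_1$. As $F$ is finite, we obtain:
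\begin{itemize}
\item[$(\#)$] Each point of $\Fr S_2$ is joined to $\Fr S_1$ by a path in $(N_2 \cap S_1) \setminus F$.
\end{itemize}

\emph{Step 2: isotopy on a component $R$ of $S_2$.}
Cut $S_1 \setminus F$ along $\Fr R$. By $(\#)$, every piece adjacent to $R \setminus F$ has one boundary circle in $\Fr R$ and another in $\Fr S_1$, so it is not a disk. By van Kampen's theorem, $\pi_1(R \setminus F) \to \pi_1(S_1 \setminus F)$ is injective.

Let $a$ be a path in $R \setminus F$ with end points in $\Fr R$. By $(\#)$ there are paths $b,c$ in $(N_2 \cap S_1) \setminus F$ such that the product $bac$ has its end points in $\Fr S_1$. The isotopy $h_s$ shows that $bac \simeq h(bac) = b\,h(a)\,c$ in $S_1 \setminus F$. Hence $h(a) \simeq a$ in $S_1 \setminus F$, and by injectivity also in $R \setminus F$. Since $h \in (\D_Y)_0$, it satisfies the orientation conditions of Lemma~\ref{lem_cpt}\,(2). That lemma joins $h|_R$ to $\id_R$ by a path of diffeomorphisms which fix $F \cap R$ and fix $\Fr R$ to order $r$.

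These paths extend by the identity on $N_2$. Since $Z^\ast \subset \inte N_2$ and $Z \cap S_2 \subset F$, the result is a path in $\D_Z$ from $h$ to $\id$.
\end{proof}

\subsection{Diffeomorphism groups of arbitrary $2$-manifolds}

\begin{proof}[\bf Proof of Theorems~\ref{thm_main} and \ref{thm_HD}]
Let $G = \D^r_X(M)$. In polar coordinates on a disk in $M \setminus X$, consider the maps $(\rho,\theta) \mapsto (\rho, \theta + u(\rho))$ with $u$ supported in a fixed compact interval. They form a closed subgroup of $G_0$ isomorphic to an infinite-dimensional Fr\'echet space, so $G_0$ is not locally compact. By Theorem~\ref{thm_l2} it is an $\ell_2$-manifold as soon as it is an ANR.

\smallskip
Case (I): $X^\ast \ne \emptyset$. Take an exhaustion by connected sets $K_i$ which meet $X^\ast$. For $j>i$ put $Y = X \cup \cl(M \setminus K_j)$. By Proposition~\ref{prop_rel}, the groups
\[ G(K_j)_0 = (\D_Y)_0 \quad\text{and}\quad G(K_j)_0 \cap G_{K_i} = (\D_{Y \cup K_i})_0 \]
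are weakly contractible. By Theorem~\ref{thm_crit}, $G_0$ is an AR and $\Gc$ is HD in it.

\smallskip
Case (II): $X^\ast = \emptyset$. Now $W = M \setminus X$ is a connected surface. Fix a smooth closed disk $D \subset \Int W$. Case (I) applies to $G_D$. By Lemma~\ref{lem_local}\,(3) it therefore remains to show that $G_0$ is an ANR of the asserted homotopy type.

(a) If $(M,X)$ is exceptional and $\partial M=\emptyset$, this is Theorem~\ref{thm_known}\,(2).

(b) Suppose that $\partial M$ has a noncompact component $\ell$, or that $(M,X)$ is exceptional and $\ell$ is a boundary circle. In the first case take a complete smooth vector field in $V$ without zeros on $\ell$. In the second case take the standard circle action on $(M,X)$. In both cases we obtain a section of the evaluation map $G_0 \to \ell$ at a point $p \in \ell$. Hence $G_0 \cong \ell \times (G_0 \cap G_{\{p\}})$. The second factor is therefore connected, so it equals $(G_{\{p\}})_0$, which is an AR by Case (I). Thus $G_0$ is an ANR homotopy equivalent to $\ell$, as required.

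(c) In all remaining cases $\pi_1(W)$ is a nonabelian free group or the fundamental group of a closed surface of negative Euler characteristic. We use the classical disk-pushing argument (cf.\ \cite{Gr}, \cite[Appendix B]{Hat}), applied to a whole neighborhood of $\id$. By the isotopy extension theorem (\cite{Pa}, \cite[Theorem 4.1]{Ya2}), $B_D$ is a component of the space of $C^r$-embeddings $D \to \Int W$. So it is weakly equivalent to a component of the frame bundle of $\Int W$. Consequently $B_D$ is aspherical, and the kernel of $\pi_1(B_D) \to \pi_1(W)$ is generated by the full rotation of $D$.

Put $W' = W \setminus \inte D$ and fix $x \in \partial D$. Choose loops $a_1, a_2$ in $W'$ at $x$ which do not commute in $\pi_1(W,x)$. There is a neighborhood $\mathcal U$ of $\id$ in $G_D$ such that $h(a_i) \simeq a_i$ in $W'$ for $h \in \mathcal U$ and $i=1,2$. We claim:
\begin{itemize}
\item[$(\natural)$] If a path $h_t$ in $G$ joins $\id$ to $h \in \mathcal U$, then the loop $q_D(h_t)$ is null-homotopic.
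\end{itemize}
Indeed, the loop $t \mapsto h_t(x)$ commutes with $a_1$ and $a_2$ in $\pi_1(W,x)$, so it is trivial. Hence $q_D(h_t)$ is homotopic to $k$ full rotations for some $k$. By homotopy lifting, $h$ is isotopic in $G_D$ to the $k$-th power of a Dehn twist along $\partial D$. So $h$ acts on the free group $\pi_1(W',x)$ as conjugation by $c^{\pm k}$, where $c = [\partial D] \ne 1$. Thus $c^k$ commutes with $a_1$ and $a_2$, which forces $k=0$. This proves $(\natural)$.

Let $P$ be the path component of $\id$ in $G$. By $(\natural)$ and homotopy lifting, $P \cap \mathcal U \subset (G_D)_0$. Hence $G_0$ is an ANR by Lemma~\ref{lem_local}\,(2). Since $(G_D)_0$ is contractible, $\pi_k(G_0)$ injects into $\pi_k(B_D)$ for $k \ge 1$. The target is zero for $k \ge 2$, and for $k=1$ the image is trivial by $(\natural)$ with $h=\id$. So $G_0$ is an AR.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor_main}]
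Assertion (1) follows from Theorems~\ref{thm_main} and \ref{thm_l2}\,(2). As $G_0$ is path-connected, $\Gamma$ is the Polish group $G/G_0$. By Theorem~\ref{thm_bdle} the subgroups $G_0G_K = q_K^{-1}(B_K)$ are open. By $(\ast)$ their images form a neighborhood base of the identity in $\Gamma$. Hence $\Gamma$ is $0$-dimensional, and $G \to \Gamma$ has a section by Theorem~\ref{thm_sel}\,(3).
\end{proof}

\section{Groups of volume-preserving diffeomorphisms relative to closed sets}

In this section $r=\infty$, $M$ is a connected $n$-manifold with a volume form $\omega$, and $X$ is a weighted closed set. We keep the notation of Section 3 and put $H = \D^\infty_X(M;\omega)$. If $M$ is nonorientable, differential forms have coefficients in the orientation bundle. Our aim is the following theorem. Its hypothesis always holds when $M$ is compact (Lemma~\ref{lem_chart}) or $n=2$ (Theorem~\ref{thm_main}).

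\begin{theorem}\label{thm_SDR}
If $G_0$ is locally connected, then $H \cap G_0$ is a SDR of $G_0$. In particular $H \cap G_0 = H_0$.
\end{theorem}

\subsection{Flux forms and tame primitives} \mbox{}

Let $\Omega = \{ i_v\omega \mid v \in V\}$. This is the Fr\'echet space of $(n-1)$-forms which pull back to zero on $\partial M$ and have zero $w(x)$-jet at each $x \in X$. It is a $C^\infty(M)$-module, is invariant under $G$, and does not depend on $\omega$.

A \emph{smooth isotopy} in $G$ is a path $h_t \in G$ with $h_0=\id$ which is smooth on $M \times [0,1]$. It is generated by vector fields $v_t \in V$. Its flux form (cf.\ \cite[Chapter 3]{Ba}) is
\[ \Fl(h_t) = \int_0^1 h_t^\ast(i_{v_t}\omega)\,dt \ \in \ \Omega . \]
It satisfies $\omega + d\Fl(h_t) = h_1^\ast\omega$, and its restriction to an open set depends only on the restriction of the isotopy to that set.

\begin{lemma}\label{lem_flux}
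If $G_0$ is locally connected, then every $f \in G_0$ is the end point of a smooth isotopy in $G$. Given a neighborhood of $0$ in $\Omega$, the flux form can be taken in it for all $f \in G_0$ sufficiently close to $\id$.
\end{lemma}

\begin{proof}
Take an exhaustion $\{K_i\}$, and put $K_0=\emptyset$, $N_i = (G_{K_i})_0$ and $C_i = (G_{K_i})^{c\,\ast}_0$. By Lemma~\ref{lem_local}\,(1), each $N_i$ is locally connected and its subgroup $C_iN_{i+1}$ is open. Hence $N_i = C_iN_{i+1}$. So there are $c_i \in C_i$ such that $f \in c_0 \cdots c_{i-1}N_i$ for every $i$. By Lemma~\ref{lem_chart}\,(1), $c_i$ is a finite product of maps $\Exp v$ and their inverses. Thus it is the end point of a smooth isotopy $c_{i,t}$ in $G_{K_i}$, which we take stationary near $t=0,1$. Run through $c_0 \cdots c_{i-1}c_{i,t}$ during the interval $[1-2^{-i}, 1-2^{-i-1}]$. From the time $1-2^{-i}$ on, the result agrees with $f$ on $K_i$. So it extends to a smooth isotopy ending at $f$.

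For the second assertion fix a compact set $K$. For $f \in G_0$ near $\id$ we have $f = (\Exp v_f)\,g$ with $g \in (G_K)_0$. By the first assertion for $G_K$, some smooth isotopy $g_t$ in $G_K$ ends at $g$. On $\inte K$ the flux form of $\Exp(tv_f)\,g_t$ equals $\Fl(\Exp(tv_f))$, which tends to $0$ as $f \to \id$. Since $K$ is arbitrary, the assertion follows.
\end{proof}

On a noncompact manifold Moser's vector field need not be complete. The next notion singles out a class of primitives for which this difficulty can be avoided.

\begin{defn}
Let $\Omega^+ = \{\alpha \in \Omega \mid \omega + d\alpha>0\}$. For $\alpha \in \Omega^+$ and a compact set $K$, a \emph{cutoff pair} for $(\alpha,K)$ is a pair $\beta, \gamma \in \Omega^+$ such that
\[ (\beta,\gamma) = (\alpha,0) \ \text{ on } K, \qquad (\beta,\gamma) = (0,\alpha) \ \text{ outside some compact set.} \]
We call $\alpha$ \emph{tame} if a cutoff pair exists for every $K$. The tame forms make up a convex subset $\T$ of $\Omega$ which contains $0$.
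\end{defn}

\begin{lemma}\label{lem_tame}
{\rm (1)} The flux form of a smooth isotopy in $G$ is tame.

{\rm (2)} For each volume form $\mu$ the convex set $\{\alpha \in \T \mid \omega + d\alpha = \mu\}$ is closed in $\Omega$.
\end{lemma}

\begin{proof}
(1) Let $v_t$ generate $h_t$. Given $K$, take a compactly supported smooth function $\chi$ which is $1$ near $\bigcup_t h_t(K)$, and let $k_t$ be the flow of $\chi v_t$. The pair of isotopies $(k_t, k_t^{-1}h_t)$ equals $(h_t,\id)$ near $K$, and it equals $(\id,h_t)$ outside the compact set $\bigcup_t h_t^{-1}(\supp\chi)$. Their flux forms are a cutoff pair.

(2) Let $\alpha_k \to \alpha$ with $\alpha_k$ in this set. The forms $\varepsilon_k = \alpha-\alpha_k$ are closed. Given $K$, take a compactly supported smooth function $\chi$ with $\chi=1$ on $K$, and a compact neighborhood $K'$ of $\supp\chi$. Let $(\beta_k,\gamma_k)$ be a cutoff pair for $(\alpha_k,K')$, and put
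\[ \beta = \beta_k + \chi\varepsilon_k, \qquad \gamma = \gamma_k + (1-\chi)\varepsilon_k . \]
Outside $\supp\chi$ we have $d\beta = d\beta_k$ and $d\gamma = d\gamma_k$. On $\supp\chi$ we have $\omega+d\beta = \mu + d\chi \wedge \varepsilon_k$ and $\omega+d\gamma = \omega - d\chi \wedge \varepsilon_k$, which are positive for large $k$. For such $k$, $(\beta,\gamma)$ is a cutoff pair for $(\alpha,K)$.
\end{proof}

\subsection{Moser's theorem for tame primitives}

\begin{proposition}\label{prop_Moser}
There is a map $m : \T \to G_0$ such that $m(0)=\id$ and $m(\alpha)^\ast(\omega+d\alpha) = \omega$ for all $\alpha \in \T$.
\end{proposition}

\begin{proof}
Fix a proper smooth function $\rho : M \to [0,\infty)$.

(1) \emph{For every map $a : \T \to [0,\infty)$ there are maps $\beta,\gamma : \T \to \Omega^+$ and a continuous function $b \ge a$ such that $\beta(0)=\gamma(0)=0$ and}
\[ (\beta(\alpha),\gamma(\alpha)) = (\alpha,0) \ \text{ on } \{\rho \le a(\alpha)\}, \qquad
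(\beta(\alpha),\gamma(\alpha)) = (0,\alpha) \ \text{ on } \{\rho \ge b(\alpha)\}. \]

Let $\alpha' \in \T$ and $K = \{\rho \le a(\alpha')+1\}$. Choose a cutoff pair $(\beta',\gamma')$ for $(\alpha',K)$, taking $(0,0)$ if $\alpha'=0$. It equals $(0,\alpha')$ outside a compact set $K' \supset K$. Let $\chi$ be a compactly supported smooth function with $\chi=1$ on $K'$. For $\alpha \in \T$ the pair
\[ \big(\beta' + \chi(\alpha-\alpha'), \ \gamma' + (1-\chi)(\alpha-\alpha')\big) \]
equals $(\alpha,0)$ on $K$ and $(0,\alpha)$ outside $\supp\chi$. Since $\supp\chi$ is compact, both forms lie in $\Omega^+$ for all $\alpha$ in a neighborhood of $\alpha'$ in $\T$. Shrink this neighborhood so that $a \le a(\alpha')+1$ on it, and so that it misses $0$ if $\alpha' \neq 0$. As $\Omega^+$ is convex, we can patch these local solutions by a locally finite partition of unity on $\T$. The sets $\supp\chi$ which occur are then bounded locally on $\T$, so a continuous function $b$ exists.

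(2) \emph{There is a map $\theta : \T \to \Omega^+$ with $\theta(0)=0$ such that each of the forms $\theta(\alpha)$ and $\alpha-\theta(\alpha)$ vanishes on $\{\rho=c\}$ for an unbounded set of values $c \ge 0$.}

Put $a_0=0$. Given $a_i$, apply (1) to $a_i+1$ to obtain $\beta_i,\gamma_i,b_i$, and put $a_{i+1}=b_i+1$. Then $a_{i+1} \ge a_i+2$. On $\{a_i(\alpha) \le \rho \le a_{i+1}(\alpha)\}$ define $\theta(\alpha) = \gamma_i(\alpha)$ for even $i$ and $\theta(\alpha)=\beta_i(\alpha)$ for odd $i$. The two formulas adjacent to the level $a_i(\alpha)$ agree on the whole band $\{|\rho-a_i(\alpha)| \le 1\}$. There they give $0$ for even $i$ and $\alpha$ for odd $i$. Hence $\theta(\alpha)$ is a smooth form in $\Omega^+$, it depends continuously on $\alpha$, and it has the required property.

(3) Let $(\mu,\eta)$ be either $(\omega,\theta(\alpha))$ or $(\omega+d\theta(\alpha), \alpha-\theta(\alpha))$. The forms $\mu_t = \mu+t\,d\eta$ $(0 \le t \le 1)$ are volume forms. Following Moser \cite{Mo}, define $v_t \in V$ by $i_{v_t}\mu_t = -\eta$. By (2), the trajectories of $v_t$ stay in compact sets $\{\rho \le c\}$. So the flow $\varphi_t \in G$ exists for $0 \le t \le 1$, and it depends continuously on $\alpha$. We have $\frac{d}{dt}\varphi_t^\ast\mu_t = \varphi_t^\ast(d\,i_{v_t}\mu_t + d\eta)=0$. The two time-one maps $\varphi'$ and $\varphi''$ therefore satisfy
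\[ \varphi'^{\,\ast}(\omega+d\theta(\alpha)) = \omega, \qquad \varphi''^{\,\ast}(\omega+d\alpha) = \omega+d\theta(\alpha). \]
Set $m(\alpha) = \varphi''\varphi'$.
\end{proof}

\subsection{The deformation retraction}

\begin{proof}[\bf Proof of Theorem~\ref{thm_SDR}]
For $f \in G_0$ let $\Phi(f) \subset \Omega$ be the set of flux forms of all smooth isotopies $h_t$ in $G$ with $h_1^\ast\omega = f^\ast\omega$. It is nonempty by Lemma~\ref{lem_flux}, and it contains $0$ when $f$ lies in the closed set $H \cap G_0$.

We check that $\Phi$ is lower semicontinuous. Let $h_t$ be such an isotopy for $f$, and let $g \in G_0$ be close to $\id$. By Lemma~\ref{lem_flux}, $g$ is the end point of a smooth isotopy $g_t$ with small flux form. The concatenation of $g_t$ and $h_tg$, smoothly reparametrized, ends at $h_1g$. Its flux form $\Fl(g_t)+g^\ast\Fl(h_t)$ therefore lies in $\Phi(fg)$, and it is close to $\Fl(h_t)$.

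By Theorem~\ref{thm_sel}\,(1) and Lemma~\ref{lem_tame} there is a map $\alpha : G_0 \to \T$ such that $\omega+d\alpha(f) = f^\ast\omega$ and $\alpha=0$ on $H \cap G_0$. The homotopy
\[ \Psi_t(f) = f \circ m(t\alpha(f)) \qquad (0 \le t \le 1) \]
starts at the identity map of $G_0$ and fixes $H \cap G_0$ pointwise. By Proposition~\ref{prop_Moser} we have $\Psi_1(f)^\ast\omega = \omega$. So $H \cap G_0$ is a SDR of $G_0$. It is therefore connected, and equals $H_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm_vol}]
By Theorem~\ref{thm_main} the group $G_0$ is an ANR. So Theorem~\ref{thm_SDR} applies, and the Polish group $H_0$ is an ANR as a retract of $G_0$. If the polar coordinates in \S 4.4 are taken in a Darboux chart, the twist maps considered there lie in $H_0$. Hence $H_0$ is not locally compact, and it is an $\ell_2$-manifold by Theorem~\ref{thm_l2}.
\end{proof}

\end{document}
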